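# Minimal geodesics for the $H^0$ and Michor–Mumford energies without bounds on curvature or length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yezzi and Mennucci proved that the $H^0$ energy of a homotopy of closed curves has a minimizer when total curvature is bounded, length is prescribed, and a curvature–velocity integral is bounded. They conjectured that the Michor–Mumford energy has a minimizer with no constraints. We prove this in every dimension, in an explicit class of Sobolev homotopies on which the energy is given by its classical formula. We also minimize the $H^0$ energy under a single curvature–velocity bound, which the minimizer retains.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$ and $n\ge2$. For a homotopy $C:\mathbb T\times[0,1]\to\mathbb R^n$, let $T$, $H$ and $\ell(t)$ be the unit tangent, curvature vector and length of $C(\cdot,t)$. Put $ds=|C_\theta|d\theta$ and $V=C_t-\langle C_t,T\rangle T$. For $A>0$ and $1<p\le2$, set
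$$E^N=\int_0^1\!\!\int|V|^2ds\,dt,\qquad J_p=\int_0^1\Big(\int(|V||H|)^p\,ds\Big)^{2/p}dt,$$
$$E^A=E^N+AJ_2=\int_0^1\!\!\int(1+A|H|^2)|V|^2\,ds\,dt .$$

### Known results

Michor and Mumford [MM] showed that $E^N$ induces the zero distance on plane curves, while $E^A$ induces a positive one. They left the existence of geodesics for $E^A$ open.

The main theorem of Yezzi and Mennucci [YM, §4.4] gives an $H^1$ minimizer of $E^N$ under three constraints:

* (a) the total curvature of the curves is uniformly bounded;
* (b) $\ell$ is a prescribed positive continuous function;
* (c) $C_t$ is continuous and $\int_0^1(\int|\langle H,V\rangle|ds)^2dt$ is bounded. (The absolute value appears in their proof.)

Their minimizer is not shown to satisfy (c). In §4.4.1 they ask whether $J_2$ can replace (a), and they conjecture that $E^A$ always has a minimizer. They identify three obstacles: length can drop in the limit, curves can collapse, and $J_2$ is not known to be lower semicontinuous.

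Shah [Sh] later studied conformal versions of $E^N$. For the conformal factor $\ell$, he showed that only motions with spatially constant normal speed can be minimal. Existence is known for metrics that differentiate $C_t$ along the curve, notably Sobolev and $BV^2$ metrics [Br, NPV]; see also [BHM]. Those metrics control the regularity of each curve, which $E^A$ does not. I know of no general existence theorem for $E^A$.

### Admissible homotopies

A *curve* is an oriented closed rectifiable curve up to reparametrization. Points are allowed. A parametrized curve $c$ with $c'(\theta)\ne0$ *has curvature* $H\perp T$ at $\theta$ if, as $\theta'\to\theta$,
$$c(\theta')-c(\theta)=xT+\tfrac12x^2H+o(x^2),\qquad x=\langle c(\theta')-c(\theta),T\rangle .$$
An *integrand* is an even, $1$-homogeneous function $f$ on $\mathbb R^n$ that is smooth away from $0$. We put $\nabla f(0)=0$, and $T=V=0$ where $C_\theta=0$.

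Extend $C$ to $\mathbb T\times\mathbb R$, constant in $t$ outside $[0,1]$, and let $\Omega=\mathbb T\times\{\ell>0\}$. We call $C$ **admissible** if the following hold.

**(A1)** $C$ is continuous, $\ell$ is finite and continuous, and $\mathcal H^1(C(\mathbb T\times\{\ell=0\}))=0$.

**(A2)** The weak derivatives satisfy $C_\theta\in L^\infty_{\rm loc}(\Omega)$ and $C_t\in L^2_{\rm loc}(\Omega)$.

**(A3)** The curvature $H$ exists a.e. on the *moving set* $\mathcal M=\{V\neq0\}$; we put $H=0$ elsewhere. Moreover $|V||H||C_\theta|\in L^1_{\rm loc}(\Omega)$, and for every integrand $f$,
$$\partial_tf(C_\theta)-\partial_\theta\langle\nabla f(T),C_t\rangle=-\nabla^2f(T)[H,V]\,|C_\theta|\qquad\text{in }\mathcal D'(\Omega).\tag{1}$$

The energies are defined by the formulas above. Times with $\ell=0$ contribute nothing.

Equation (1) is the first variation formula for anisotropic length. For $C^2$ homotopies of immersions it is the chain rule, so these are admissible. It prevents zigzags with moving corners from being assigned $J_p=0$. The last part of (A1) prevents a collapsed curve from travelling for free, and it cannot be dropped (Proposition 7).

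### Results

**Theorem 1.** Let $c_0,c_1$ be curves in $\mathbb R^n$.

1. If some admissible homotopy from $c_0$ to $c_1$ has finite $E^A$, then $E^A$ attains its minimum among such homotopies. This applies to any two $C^2$ immersed curves.
2. Let $1<p\le2$ and $K<\infty$. Among admissible homotopies from $c_0$ to $c_1$ with $J_p\le K$, if there are any, $E^N$ attains its minimum.

Put $\lambda(t)=\int|V||H|\,ds$. Call an admissible homotopy *normalized* if every curve has constant speed and $|\langle C_t,T\rangle|\le2\lambda$. Theorem 1 rests on the following result.

**Theorem 2.** Let $C_h$ be normalized, with $E^N(C_h)+J_p(C_h)$ bounded and with initial curves bounded in position and length. Then a subsequence converges uniformly to an admissible $C$, and along it
$$E^N(C)\le\liminf E^N(C_h),\qquad J_p(C)\le\liminf J_p(C_h).$$
The tangents converge in measure on the moving set of $C$.

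**Corollary 3.** The function $d(c_0,c_1)=(\inf E^A)^{1/2}$ is a complete metric, with values in $[0,\infty]$, on the set of curves. Any two curves at finite distance are joined by a minimal geodesic.

Part 1 of Theorem 1 proves the conjecture of [YM] with Sobolev regularity in time, as in their main theorem. Their conjecture was phrased for locally Lipschitz homotopies. I do not prove that minimizers are Lipschitz in $t$, or that the minimum equals the infimum over smooth homotopies.

Part 2 removes (a), (b) and the continuity of $C_t$. In the plane, the only price is raising the inner exponent in (c) from $1$ to any $p>1$. Section 5 also removes (b) at the original exponent, and proves the semicontinuity conjecture of [YM, §4.3].

The proof uses compensated compactness with entropies, following Tartar [Ta] and [DKMO]. It also uses Milnor's idea [Mi] of measuring curvature through the extrema of height functions, and Łochowski's truncated variation [Ło].

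## 2. Preliminaries

Let $\mathbb S$ be the unit sphere of $\mathbb R^n$, with surface measure $de$. Let $\sigma_T$ be $\mathcal H^{n-2}$ on $\mathbb S\cap T^\perp$. We write $c_n$ for positive constants depending only on $n$.

For $\rho\in C^\infty(\mathbb S)$, the function $f_\rho(\xi)=\int\rho(e)|\langle\xi,e\rangle|\,de$ is an integrand, and
$$\nabla f_\rho(\xi)=\int\rho(e)\operatorname{sgn}\langle\xi,e\rangle\,e\,de,\qquad\nabla^2f_\rho(T)=2\int\rho(e)\,e\otimes e\,d\sigma_T.\tag{2}$$
Every integrand has this form, because the cosine transform is a bijection of the smooth even functions on $\mathbb S$ (see [GW]).

**Lemma 4.** Let $c$ be Lipschitz. Let $B$ be a Borel set of points $\theta$ at which $c'(\theta)\ne0$ exists and $c(\theta')$ is at distance $O(|\theta'-\theta|^2)$ from the tangent line. Then $H$ exists a.e. on $B$, and for Borel $\psi\ge0$,
$$\int_{\mathbb S}\ \sum_{\theta\in B,\ T(\theta)\perp e}\psi(\theta,e)\,de=\int_B\int\psi(\theta,e)\,|\langle H,e\rangle|\,d\sigma_T\,ds.\tag{3}$$

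*Proof.* Split $B$ into countably many Borel pieces such that on each, for some $k$, the following holds. The piece has diameter less than $1/k$. For $\theta$ in the piece and $0<|\theta'-\theta|<1/k$, the distance to the tangent line is at most $k|\theta'-\theta|^2$, and
$$\langle c(\theta')-c(\theta),T(\theta)\rangle/(\theta'-\theta)\ge1/k.$$
The chord between two points of a piece makes an angle at most $k^2|\theta'-\theta|$ with both tangents. So $T$ is Lipschitz on the piece, and we extend it to a Lipschitz map into $\mathbb S$.

Let $\theta_0$ be a density point of the piece at which the extension is differentiable. Put $H=T'(\theta_0)/|c'(\theta_0)|$. Write $c(\theta)-c(\theta_0)=xT(\theta_0)+y$ with $y\perp T(\theta_0)$, and let $r=|\theta-\theta_0|$.

Partition the interval between $\theta_0$ and $\theta$ by points $\theta_i$ of the piece, with mesh $o(r)$. The increments satisfy
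$$\Delta y=(x(\theta_i)H+o(r))\Delta x+O(|\Delta\theta|^2).$$
Summing gives $y=\frac12x^2H+o(r^2)$, so $H$ is the curvature.

Formula (3) on each piece is the area formula for the projection of $\{(\theta,e):e\perp T(\theta)\}$ to $\mathbb S$. Its Jacobian with respect to $d\sigma_T\,d\theta$ is $|\langle T',e\rangle|$. ∎

The next lemma adapts [MM, §3.3] and [YM, §4.2] to our class. Put $j(t)=(\int(|V||H|)^pds)^{1/p}$.

**Lemma 5.** Let $C$ be admissible with $J_p<\infty$. Then $\lambda\le\ell^{1-1/p}j$ and
$$|\ell(t_1)^{1/p}-\ell(t_0)^{1/p}|\le|t_1-t_0|^{1/2}J_p^{1/2}.\tag{4}$$
Moreover, $C$ can be reparametrized in $\theta$ to a normalized homotopy with the same $E^N$ and $J_p$.

*Proof.* The first bound is Hölder's inequality. Put $r=|C_\theta|$, $\tau=\langle C_t,T\rangle$ and $k=\langle H,V\rangle r$. For $f=|\cdot|$, equation (1) reads $\partial_tr-\partial_\theta\tau=-k$. So $\ell'=-\int k\,d\theta$ on $\{\ell>0\}$, and (4) follows from the continuity of $\ell$.

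Work on one component of $\{\ell>0\}$. The function
$$w=\int_0^\theta(k+r\ell'/\ell)\,d\theta$$
is periodic, and $|w|\le2\int|k|\,d\theta\le2\lambda$. The form $\ell^{-1}(r\,d\theta+(\tau-w)dt)$ is closed. Let $\varphi$ be its primitive on the universal cover.

Since $\varphi_\theta\in L^\infty_{\rm loc}$ and $\varphi_t\in L^2_{\rm loc}$, $\varphi$ is continuous. Indeed, averaging over a $\theta$-interval of length $\delta$ gives, for any such function $F$,
$$|F(\theta,t_1)-F(\theta,t_0)|\le2\delta\|F_\theta\|_\infty+\delta^{-1/2}|t_1-t_0|^{1/2}\|F_t\|_2.\tag{5}$$
Thus $C=\tilde C\circ\Phi$, where $\Phi=(\varphi,t)$, the map $\tilde C$ is continuous, and $\tilde C(\cdot,t)$ has constant speed $\ell(t)$.

Suppose $\partial_t\alpha_1-\partial_\theta\alpha_2=\beta$, where $\alpha_i\in L^2_{\rm loc}$, $\beta\in L^1_{\rm loc}$, and $\alpha_1=\beta=0$ on $\{r=0\}$. For smooth compactly supported $\psi$, we may test with the continuous $H^1$ function $\psi\circ\Phi$. Changing variables in $\theta$ gives the same equation for the functions defined a.e. by
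$$\tilde\alpha_1\circ\Phi=\frac{\alpha_1}{\varphi_\theta},\qquad\tilde\alpha_2\circ\Phi=\alpha_2-\alpha_1\frac{\varphi_t}{\varphi_\theta},\qquad\tilde\beta\circ\Phi=\frac{\beta}{\varphi_\theta}.$$
Applied to $\partial_t(C\varphi_\theta)-\partial_\theta(C\varphi_t)=C_t\varphi_\theta-C_\theta\varphi_t$, this gives $\tilde C_t\circ\Phi=V+wT$. Applied to (1), it gives (1) for $\tilde C$, since $T$ and $H$ do not depend on the parametrization.

Leave collapsed curves unchanged. The resulting map is continuous at collapse times because the images of the curves are unchanged. ∎

For $e\in\mathbb S$, let $u_e=\langle C,e\rangle$. Define measures on $\mathbb T\times\mathbb S$ and $\Omega\times\mathbb S$ by
$$\mu_t=2\langle H,e\rangle\langle V,e\rangle\,d\sigma_T\,ds,\qquad\mu=\mu_t\,dt.$$

**Lemma 6.** Let $C$ be normalized with $J_p<\infty$.

1. There is a path $S(t)\in\mathbb R^n$ with $|C(\theta,t)-S(t)|\le c_n\ell(t)$ and $|S(t_1)-S(t_0)|\le c_n\int_{t_0}^{t_1}\lambda$.
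2. Let $R=[a,b]\times[t_0,t_1]\subset\Omega$, let $B\subset\mathbb S$ be open, and put $m_e(t)=\max_{[a,b]}u_e(\cdot,t)$. Suppose that for some $y_0$,
$$\max\{u_e(a,t),u_e(b,t)\}<y_0<m_e(t)\qquad(t\in[t_0,t_1],\ e\in B).$$
Then $2\int_B|m_e(t_1)-m_e(t_0)|\,de\le|\mu|(R\times B)$.

*Proof.* By (1), (2) and density of sums of products,
$$\iiint\big(|\partial_\theta u_e|\psi_t-\operatorname{sgn}(\partial_\theta u_e)\,\partial_tu_e\,\psi_\theta\big)\,d\theta\,dt\,de=\int\psi\,d\mu$$
for $\psi\in C_c^\infty(\Omega\times\mathbb S)$.

Mollifying $C$, we may take $\psi=\chi(t)\zeta(u_e,e)1_Y(\theta)$ with $\chi,\zeta$ smooth. Here either $Y=\mathbb T$, or $Y=[a,b]$ and $\zeta(u_e,e)$ vanishes near $\theta=a,b$. The terms containing a derivative of $\zeta$ cancel. Hence
$$F_\zeta(t)=\int_{\mathbb S}\int_Y\zeta(u_e,e)|\partial_\theta u_e|\,d\theta\,de\quad\text{satisfies}\quad F_\zeta'=-\int_{Y\times\mathbb S}\zeta(u_e,e)\,d\mu_t.\tag{6}$$
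The map $t\mapsto C_\theta(\cdot,t)\in L^2$ is weakly continuous and has continuous norm $\ell(t)$, so it is continuous. Therefore $F_\zeta$ is continuous, and (6) can be integrated between any two times.

For part 1, define $G$ and $S$ on $\{\ell>0\}$ by
$$G=\iint e\otimes e\,|\partial_\theta u_e|\,d\theta\,de,\qquad GS=\iint u_e\,e\,|\partial_\theta u_e|\,d\theta\,de.$$
The eigenvalues of $G$ are comparable to $\ell$, so $|C-S|\le c_n\ell$. By (6),
$$GS'=-\int\langle C-S,e\rangle\,e\,d\mu_t,$$
so $|S'|\le c_n\lambda$. Put $S=C$ where $\ell=0$. Then $S$ is continuous, and (A1) gives
$$|S(t_1)-S(t_0)|\le\mathcal H^1(S([t_0,t_1]))\le c_n\int_{t_0}^{t_1}\lambda.$$

For part 2, let $N_e(y,t)$ count the solutions of $u_e(\cdot,t)=y$ in $[a,b]$. Then $F_\zeta=\iint\zeta N_e\,dy\,de$. Take the supremum in (6) over $\zeta$ supported in $(y_0,\infty)\times B$ with $|\zeta|\le1$:
$$\int_B\int_{y_0}^\infty|N_e(y,t_1)-N_e(y,t_0)|\,dy\,de\le|\mu|(R\times B).$$
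For $y$ strictly between $m_e(t_0)$ and $m_e(t_1)$, one count is $0$ and the other is at least $2$. ∎

## 3. Proof of Theorem 2

We pass to subsequences freely. Objects with index $h$ belong to $C_h$.

### Step 1. Uniform convergence

By (4), $\ell_h\to\bar\ell$ uniformly. Put $L=1+\max\bar\ell$. By Lemma 5, $\lambda_h\rightharpoonup\bar\lambda$ in $L^2$, and $\bar\lambda=0$ a.e. on $\{\bar\ell=0\}$. By Lemma 6, $S_h$ converges uniformly to an absolutely continuous $\bar S$ with $|\bar S'|\le c_n\bar\lambda$.

On compact subsets of $\Omega^*=\mathbb T\times\{\bar\ell>0\}$, the derivatives $\partial_tC_h$ are bounded in $L^2$, because
$$\int|\partial_tC_h|^2d\theta\le\ell_h^{-1}\int|V_h|^2ds+4\lambda_h^2.$$
By (5), $C_h$ converges there locally uniformly and weakly in $H^1_{\rm loc}$. On $\{\bar\ell\le\varepsilon\}$ we have $\limsup\|C_h-\bar S\|_\infty\le c_n\varepsilon$. Hence $C_h\to C$ uniformly everywhere.

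The limit satisfies $|C_\theta|\le\bar\ell$, so $\ell\le\bar\ell$ and (A2) holds. The inequality $\ell\le\bar\ell$ can be strict. Steps 2–6 take place in $\Omega^*$.

### Step 2. Oscillations cannot move

Let $\mathbb E$ denote expectation with respect to the Young measure of $(T_h,\partial_tC_h)$, with variables $(\xi,v)\in\mathbb S\times\mathbb R^n$. Put $\bar\xi=\mathbb E\xi$ and $\bar v=\mathbb Ev$, so that $C_\theta=\bar\ell\,\bar\xi$ and $C_t=\bar v$. We claim that at a.e. point,
$$\text{either the law of }\xi\text{ is a Dirac mass, or }\bar v\in\mathbb R\bar\xi.\tag{7}$$

Let $f$ be an integrand or a linear function. The field $(\ell_hf(T_h),\langle\nabla f(T_h),\partial_tC_h\rangle)$ is bounded in $L^2_{\rm loc}$. Its curl is bounded in $L^p$ by (1), or is zero if $f$ is linear. So the curl is precompact in $H^{-1}_{\rm loc}$.

The div–curl lemma [Ta] says that the determinant of two such fields converges in distributions to the determinant of their weak limits. Put $w=v-\langle v,\xi\rangle\xi$. Using Euler's identity, we obtain
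$$\mathbb Ef_1\;\mathbb E\langle\nabla f_2,v\rangle-\mathbb Ef_2\;\mathbb E\langle\nabla f_1,v\rangle=\mathbb E\big[f_1\langle\nabla f_2,w\rangle-f_2\langle\nabla f_1,w\rangle\big].\tag{8}$$
By separability, at a.e. point this holds for all such $f_1,f_2$.

Let $f_{ij}=\xi_i\xi_j/|\xi|$, $\Sigma_{ij}=\mathbb Ef_{ij}$ and $B_{ij}=\mathbb E\langle\nabla f_{ij},v\rangle$. With $f_1=f_{ij}$ and $f_2=\xi_k$, (8) becomes
$$\Sigma_{ij}\bar v_k-\bar\xi_kB_{ij}=\mathbb E[\xi_i\xi_jw_k-\xi_k(w_i\xi_j+\xi_iw_j)].$$
Contracting $j$ with $k$ gives $\Sigma\bar v-B\bar\xi=-\mathbb Ew$. Contracting $i$ with $j$ gives $\bar v-(\operatorname{tr}B)\bar\xi=\mathbb Ew$. Therefore
$$(I+\Sigma)\bar v=(B+(\operatorname{tr}B)I)\,\bar\xi.\tag{9}$$
The matrix $I+\Sigma$ is invertible, so (7) holds if $\bar\xi=0$. Assume $\bar\xi\ne0$.

*Case 1: the law of $\xi$ is not supported on an antipodal pair.* Choose integrands $g_1,g_2\ge0$ with disjoint supports on $\mathbb S$ and positive expectations. The right side of (8) vanishes for disjoint supports. So $\mathbb E\langle\nabla g_i,v\rangle=\alpha\,\mathbb Eg_i$ for a common $\alpha$.

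Any integrand $f$ is a sum of two integrands, supported away from $g_1$ and from $g_2$ respectively. Thus (8) gives $\mathbb E\langle\nabla f,v\rangle=\alpha\,\mathbb Ef$. In particular $B=\alpha\Sigma$, and (9) yields $\bar v=\alpha\bar\xi$.

*Case 2: $\xi=\sigma\xi_0$ with a random sign $\sigma$.* Let $\bar\sigma=\mathbb E\sigma$, and let $\bar v^\perp$ be the part of $\bar v$ orthogonal to $\xi_0$. Equation (8) with linear functions gives $\mathbb E[\sigma w]=\bar\sigma\bar v^\perp$. The orthogonal part of (9) gives $\bar v^\perp=\bar\sigma\,\mathbb E[\sigma w]$. So $\bar\sigma^2=1$ or $\bar v^\perp=0$.

This proves (7). It has two consequences:
$$T_h\to T\text{ in measure and }|C_\theta|=\bar\ell\text{ a.e. on }\mathcal M;\qquad C_t\in\mathbb RC_\theta\text{ a.e. off }\mathcal M.\tag{10}$$
In particular $V_h\rightharpoonup V$ locally in $L^2(\mathcal M)$. Hence
$$E^N(C)=\int_{\mathcal M}|V|^2\bar\ell\,d\theta\,dt\le\liminf E^N(C_h).$$

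### Step 3. A measure controlling maxima

Put $g_h=|V_h||H_h|\ell_h$ and
$$Q_h=\tfrac12g_h(\hat V_h\otimes\hat V_h+\hat H_h\otimes\hat H_h),$$
where hats denote unit vectors. These are bounded in $L^p$. Let $g$ and $Q$ be their weak limits, so that $Q\ge0$ and $\operatorname{tr}Q=g$. We have
$$|\mu_h|\le\Lambda_h:=2Q_h(e,e)\,d\sigma_{T_h}\,d\theta\,dt.$$

Let $\Lambda$ be the weak limit of $\Lambda_h$. It is even in $e$, and its $(\theta,t)$-marginal is at most $c_ng\,d\theta\,dt$. For continuous $\rho(e)$, the marginal density of $\rho\Lambda_h$ is $2Q_h:\int\rho\,e\otimes e\,d\sigma_{T_h}$. These densities are bounded in $L^p$, and (10) identifies their weak limit on $\mathcal M$. Thus
$$\Lambda=2Q(e,e)\,d\sigma_T\,d\theta\,dt\qquad\text{on }\mathcal M\times\mathbb S.\tag{11}$$

By disintegration, $\Lambda$ is the sum of a measure $\Lambda_e\,de$ and a nonnegative measure whose $e$-marginal is singular. Here $\Lambda_e=\Lambda_{-e}$ is a finite measure in $(\theta,t)$.

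For $Y=[a,b]$ with $0<b-a<1$, put $m_Y(t)=\max_Yu_e(\cdot,t)$. Call $t$ a *peak time* for $Y$ if $m_Y(t)$ exceeds both $u_e(a,t)$ and $u_e(b,t)$. We claim that for a.e. $e$ and every $Y$,
$$2|Dm_Y|\le\Lambda_e(Y\times\cdot\,)\quad\text{as measures on the open set of peak times.}\tag{12}$$

Take $t_0<t_1$ close to a peak time, and put $R=Y\times[t_0,t_1]$. For small balls $B$ about $e$ and large $h$, Lemma 6(2) applies to $C_h$. Let $h\to\infty$, divide by $|B|$, and shrink $B$. By differentiation of measures,
$$2|m_Y(t_1)-m_Y(t_0)|\le\Lambda_e(R)$$
for a.e. $e$, simultaneously for all such $R$ with rational corners. Approximation from outside removes the rationality. Since $m_Y$ is continuous, (12) follows.

### Step 4. The limit has curvature where it moves

We verify the hypothesis of Lemma 4 at a.e. point of $\mathcal M$. Translate the point to $(0,0)$. We may assume:

* both partial derivatives exist classically there; write $q=C_t(0,0)$;
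* the averages of $g$ over small axis-parallel rectangles centred there are bounded;
* for every $\eta>0$ there are $\tau_0>0$ and a set $\Theta$ of density one at $0$ such that
$$|C(\theta,t)-C(\theta,0)-tq|\le\eta|t|\qquad(\theta\in\Theta,\ |t|\le\tau_0).$$

The second property follows by applying the one-dimensional maximal theorem twice to $g\in L^p$. For the third, consider the countably many sets of base points at which such an inequality holds with rational $q,\eta,\tau_0$. Almost every point of each set is a density point of its horizontal slice.

Fix $\varepsilon=\varepsilon(n)\in(0,1)$ with this property: for any unit vectors $v_1,v_2\in\mathbb R^{n-1}$, the unit vectors $w$ satisfying
$$\langle v_1,w\rangle\ge\varepsilon,\qquad|\langle v_2,w\rangle|\ge\varepsilon\tag{13}$$
form a set of $\mathcal H^{n-2}$-measure at least $\varepsilon$. Put $\beta=\varepsilon|V(0,0)|/16$. Choose $\eta\in(0,1]$ with $12\eta\le\varepsilon\beta$ and $\eta|q|\le2\beta$.

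For small $r$, choose $a\in[-2r,-r]$ and $b\in[r,2r]$ in $\Theta$. Translate in $\mathbb R^n$ so that $C(a,0)=0$. Let $T_r$ be the direction of the chord $C(b,0)$, and let $P$ be the projection onto $T_r^\perp$. Then $T_r\to T$, so $|Pq|\ge|V|/2$ for small $r$. Define
$$D(\theta,t)=C(\theta,t)-tq,\qquad\delta(\tau)=\max_{[a,b]\times[-\tau,\tau]}|PD|.$$
On $[a,b]\times[-r,r]$ we have $|D|\le5Lr$, and $|PD|\le\eta|t|$ at $\theta=a,b$. Every point of $[a,b]$ is within $o(r)$ of $\Theta$. Hence $\delta(r)\le\eta r+o(r)\le\beta r$.

**Claim.** If $0<\tau\le r/2$, $\delta(2\tau)\le2\beta\tau$ and $\delta(\tau)>\beta\tau$, then $\tau\le K_0r^2$, with $K_0$ independent of $r$ and $\tau$.

Choose $(\theta_1,t_1)$ with $|t_1|\le\tau$ and $|PD(\theta_1,t_1)|>\beta\tau$. Let $v_1,v_2$ be the directions of $PD(\theta_1,t_1)$ and $Pq$. Consider all
$$e=\sqrt{1-x^2}\,w+xT_r,\qquad w\perp T_r\text{ satisfying (13)},\quad|x|\le\frac{\eta\tau}{5Lr}.$$
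They form a set of measure at least a constant times $\tau/r$. Each satisfies $|\langle q,e\rangle|\ge2\beta$, and for $|t|\le2\tau$,
$$\begin{aligned}
\langle D,e\rangle&\le3\eta\tau&&\text{at }\theta=a,b,\\
\langle D,e\rangle&\le(2\beta+\eta)\tau&&\text{on }[a,b],\\
\langle D,e\rangle&\ge5\eta\tau&&\text{at }(\theta_1,t_1).
\end{aligned}$$

Put $y=t_1\langle q,e\rangle$. Let $t$ run from $t_1$ for a time $\tau$, in the direction in which $t\langle q,e\rangle$ decreases. The values of $u_e$ at $a$ and $b$ stay at most $y+3\eta\tau$. The maximum over $[a,b]$ is initially at least $y+5\eta\tau$ and finally at most $y+\eta\tau$. It therefore falls by at least $\eta\tau$ during peak times. By (12),
$$\Lambda_e([a,b]\times[-2\tau,2\tau])\ge2\eta\tau$$
for a.e. such $e$. Integrating in $e$ and using the bound on averages of $g$ gives $\tau^2/r\le K_0r\tau$. This proves the claim.

Start from $\tau=r$ and halve repeatedly. The claim gives $\delta(0)\le2\beta K_0r^2$. So the arc $C([-r,r],0)$ lies within $O(r^2)$ of a line with direction $T_r$. Comparing the lines for $r$ and $r/2$ gives $|T_r-T_{r/2}|=O(r)$, and summing gives $|T_r-T|=O(r)$. Thus the arc lies within $O(r^2)$ of the tangent line.

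By Lemma 4, $H$ exists a.e. on $\mathcal M$.

### Step 5. Motion of extreme values

Choose a Borel null set $Z\subset\Omega^*$ outside which both partial derivatives exist classically, $H$ exists on $\mathcal M$, and $C_t\in\mathbb RC_\theta$ off $\mathcal M$.

In this step and the next, fix $e$ and write $u=u_e$. For a.e. $e$ the following hold:

* (12) holds for $u$ and for $-u$;
* $\Lambda_e(Z)=0$, because the $(\theta,t)$-marginal of $\Lambda$ is absolutely continuous;
* $u_t=0$ a.e. on $\{u_\theta=0\}$, by Fubini's theorem and (10);
* for a.e. $t$, no point of $\mathcal M\setminus Z$ at time $t$ has $\langle T,e\rangle=\langle H,e\rangle=0$, by (3).

Let $\Gamma_t^+$ be the set of $\theta$ with $(\theta,t)\in\mathcal M\setminus Z$, $T\perp e$ and $\langle H,e\rangle<0$. Define $\Gamma_t^-$ likewise with $\langle H,e\rangle>0$, and let $\Gamma_t$ be their union. Points of $\Gamma_t^+$ are strict local maxima of $u(\cdot,t)$, and points of $\Gamma_t^-$ are strict local minima.

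Put $\dot u=u_t$ off $Z$ and $\dot u=0$ on $Z$. For a.e. $t$, every local maximum with $\dot u\ne0$ lies in $\Gamma_t^+$, and every local minimum with $\dot u\ne0$ lies in $\Gamma_t^-$.

Call $\theta$ *regular* if $u(\theta,\cdot)$ is locally absolutely continuous and, for a.e. $t$, we have $(\theta,t)\notin Z$ and $u_\theta=0\Rightarrow u_t=0$. Almost every $\theta$ is regular.

**Claim.** If $Y=[a,b]$ has regular endpoints, then $m=m_Y$ is locally absolutely continuous. For a.e. $t$, we have $m'(t)=\dot u(\theta,t)$ for some maximizer $\theta\in Y$. The same holds for minima.

First observe that if a maximizer $(\theta,t)$ lies off $Z$, then $m-u(\theta,\cdot)\ge0$ vanishes at $t$. So if $m'(t)$ exists in $[-\infty,\infty]$, it equals $u_t(\theta,t)$.

Let $U$ be the set of peak times. Let $\mathcal K\subset(a,b)\times U$ be the set of maximizers, and let $O\supset\mathcal K$ be open. Given $t_0\in U$, a small closed neighbourhood of the maximizers at time $t_0$ is a finite union of disjoint intervals $Y_i$. Each $t$ near $t_0$ is a peak time for every $Y_i$, with $Y_i\times\{t\}\subset O$ and $m=\max_im_{Y_i}$.

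By (12), $2|Dm|$ is bounded on $U$ by the time marginal of $\Lambda_e|_O$. Shrinking $O$, we may replace it by $\mathcal K$, and then by $\mathcal K\setminus Z$. So $|Dm|$-almost every $t\in U$ has a maximizer off $Z$.

By de la Vallée Poussin's theorem, $m'=\pm\infty$ almost everywhere for the singular part of $|Dm|$. The observation above shows that this singular part vanishes. Also $m'=0$ for a.e. $t\in U$ having no maximizer off $Z$.

The function $m-\max\{u(a,\cdot),u(b,\cdot)\}$ is continuous and vanishes off $U$. On $U$ it is locally absolutely continuous, and its derivative is integrable over compact time intervals of $\{\bar\ell>0\}$. So it is locally absolutely continuous throughout. For a.e. $t\notin U$, an endpoint is a maximizer off $Z$. This proves the claim.

We next show that for Borel $\psi\ge0$,
$$2\int\sum_{\theta\in\Gamma_t}\psi\,|u_t|\,dt\le\int\psi\,d\Lambda_e.\tag{14}$$
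Let $\Lambda_{e,t}\,dt$ be the part of $\Lambda_e$ with absolutely continuous time marginal. Each $\theta\in\Gamma_t^+$ is the unique maximizer in arbitrarily small intervals $Y$ around it, with endpoints in a fixed countable dense set of regular points. For a.e. $t$, the claim and (12) give $2|u_t(\theta,t)|\le\Lambda_{e,t}(Y)$ for all these intervals. Hence $2|u_t(\theta,t)|\le\Lambda_{e,t}(\{\theta\})$. The same holds on $\Gamma_t^-$, and summing proves (14).

### Step 6. First variation of a height function

Let $a<b$ be regular, with $b-a<1$. We prove that $\int_a^b(u_\theta)_+\,d\theta$ is locally absolutely continuous in $t$, with
$$\frac d{dt}\int_a^b(u_\theta)_+\,d\theta=\big[1_{\{u_\theta>0\}}u_t\big]_a^b+\sum_{\Gamma_t^+\cap(a,b)}u_t-\sum_{\Gamma_t^-\cap(a,b)}u_t.\tag{15}$$

For $\delta>0$, consider the upward truncated variation
$$W_\delta(t)=\max\sum_{i=1}^N\big(u(y_i,t)-u(x_i,t)-\delta\big),$$
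taken over $N\ge0$ and $a\le x_1\le y_1\le\dots\le x_N\le y_N\le b$. For every $t$, it increases to $\int_a^b(u_\theta)_+$ as $\delta\downarrow0$.

Pairs with rise less than $\delta$ can be deleted, so only $N\le L/\delta$ matters and the maximum is attained. In an optimal configuration, successive values differ by at least $\delta$, since otherwise deleting or merging pairs improves the sum. Successive points are therefore at least $\delta/L$ apart.

Fix a grid of regular points, containing $a$ and $b$, with mesh less than $\delta/L$. Then $W_\delta$ is the maximum of $0$ and the finitely many functions
$$\sum_i\big(\max_{Y_i}u-\min_{X_i}u-\delta\big),$$
where $X_1,Y_1,\dots,X_N,Y_N$ are consecutive intervals with grid endpoints that partition $[a,b]$.

By Step 5, $W_\delta$ is locally absolutely continuous. Almost everywhere, its derivative equals that of any of these functions attaining the maximum. So for a.e. $t$ there is an optimal configuration with
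$$W_\delta'(t)=\sum_i\big(\dot u(y_i,t)-\dot u(x_i,t)\big).\tag{16}$$
Its points are distinct. Interior $y_i$ are local maxima and interior $x_i$ are local minima. Thus
$$|W_\delta'|\le|u_t(a,t)|+|u_t(b,t)|+\sum_{\Gamma_t}|u_t|,$$
and the right side is locally integrable by (14).

Fix $t$. We show that each strict local maximum $\theta^*\in(a,b)$ is one of the $y_i$ once $\delta$ is small. Let $\theta^*$ be the unique maximizer on $[\alpha,\alpha']\subset[a,b]$, where $\alpha<\theta^*<\alpha'$, and let
$$\delta<u(\theta^*)-\max\{u(\alpha),u(\alpha')\}.$$
If $\theta^*$ is not a $y_i$, we can strictly improve the configuration:

* Suppose $x_i\le\theta^*<y_i$ for some $i$. If $y_i\le\alpha'$, move $y_i$ to $\theta^*$. Otherwise split the pair into $(x_i,\theta^*)$ and $(\alpha',y_i)$.
* Suppose there is no such $i$. If some $y_i$ lies in $[\alpha,\theta^*)$, move the last one to $\theta^*$. Otherwise insert the pair $(\alpha,\theta^*)$.

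The second case also shows that $y_N=b$ for small $\delta$ if $u_\theta(b,t)>0$. If $u_\theta(b,t)<0$, then $b$ is never used. If $u_\theta(b,t)=0$, it contributes nothing for a.e. $t$, by regularity. Minima and the endpoint $a$ are symmetric.

Dominated convergence in (16), along a sequence $\delta\downarrow0$, now proves (15).

### Step 7. Conclusion

Since $|x|=2x_+-x$, equation (15) gives, for a.e. $e$,
$$\partial_t|u_\theta|-\partial_\theta(\operatorname{sgn}(u_\theta)u_t)=-2\sum_{\theta\in\Gamma_t}\operatorname{sgn}\langle H,e\rangle\,\langle V,e\rangle\,\delta_\theta\,dt\quad\text{in }\mathcal D'(\Omega^*),\tag{17}$$
where $\delta_\theta$ is the Dirac mass at $\theta$.

Integrate (14) in $e$, with $\psi$ depending also on $e$, and use (3) and (11). At a.e. point of $\mathcal M$ we obtain
$$\bar\ell\,|\langle V,e\rangle\langle H,e\rangle|\le Q(e,e)\qquad\text{for all }e\perp T.$$
The nonzero eigenvalues of $\frac12(V\otimes H+H\otimes V)$ are the nonzero numbers among $\frac12(\langle V,H\rangle\pm|V||H|)$. Their absolute values sum to $|V||H|$. Summing the inequality over an orthonormal eigenbasis of $T^\perp$ therefore gives
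$$\bar\ell\,|V||H|\le g\qquad\text{a.e. on }\mathcal M.\tag{18}$$

Multiply (17) by $\rho(e)$ and integrate in $e$. By (2) and (3), the result is (1) for $f_\rho$. Together with Step 4 and (18), this proves (A3).

For (A1), note that $\ell(t)=c_n\iint|\partial_\theta u_e|\,d\theta\,de$. By Step 6 and dominated convergence, $\ell$ is continuous on $\{\bar\ell>0\}$. It is continuous elsewhere because $0\le\ell\le\bar\ell$.

On $\{\bar\ell=0\}$ we have $C=\bar S$ and $\bar S'=0$ a.e. On $\{\ell=0<\bar\ell\}$, (10) gives $C_t=0$ a.e., and $C(\theta,\cdot)$ is locally absolutely continuous on $\{\bar\ell>0\}$ for a.e. $\theta$. So both sets of times have $\mathcal H^1$-null images. Thus $C$ is admissible.

Finally, $J_p(C_h)=\|g_h\ell_h^{1/p-1}\|^2_{L^2_tL^p_\theta}$. This mixed norm is convex and lower semicontinuous on $L^p$, hence weakly lower semicontinuous. Apply this on $\{\bar\ell\ge\varepsilon\}$ and let $\varepsilon\downarrow0$. With (10) and (18),
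$$J_p(C)\le\|1_{\mathcal M}\,g\,\bar\ell^{\,1/p-1}\|^2_{L^2_tL^p_\theta}\le\liminf J_p(C_h).$$
This proves Theorem 2. ∎

## 4. Proofs of Theorem 1 and Corollary 3

*Proof of Theorem 1.* We may assume the infimum is finite. Normalize a minimizing sequence by Lemma 5 and apply Theorem 2. The end curves are rotations of fixed constant-speed parametrizations of $c_0$ and $c_1$, so the limit joins $c_0$ to $c_1$. The two semicontinuity inequalities give both assertions.

For $C^2$ immersions, take $C=(1-2t)^2c_0$ for $t\le\frac12$ and $C=(1-2t)^2c_1$ for $t\ge\frac12$. This homotopy is admissible. Both $\int|V|^2ds$ and $\int|V|^2|H|^2ds$ are bounded in $t$, so $E^A<\infty$. ∎

*Proof of Corollary 3.* For normalized homotopies, $t\mapsto C_\theta(\cdot,t)$ is continuous in $L^2$. So (1) is preserved by restriction to a time interval, and by concatenation after a constant rotation of $\mathbb T$. It is also preserved by affine changes of time. This gives symmetry and the triangle inequality.

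If $d(c_0,c_1)=0$, a normalized minimizer has constant length and does not move. Hence $c_0=c_1$.

Cut a minimizer into time intervals of lengths $\Delta_i$ and energies $E_i$. Then
$$d(c_0,c_1)\le\sum_i\sqrt{\Delta_iE_i}\le\Big(\sum_iE_i\Big)^{1/2}=d(c_0,c_1).$$
Equality forces $d(C(\cdot,t_0),C(\cdot,t_1))=|t_1-t_0|\,d(c_0,c_1)$, so the minimizer is a geodesic.

Let $(c_i)$ be Cauchy, with all mutual distances finite. Apply Theorem 2 to minimizers from $c_1$ to $c_i$. Along a subsequence, constant-speed parametrizations of $c_i$ converge uniformly to a parametrization of a curve $c$. For each $k$, apply Theorem 2 along this subsequence to minimizers from $c_k$ to $c_i$. We get $d(c_k,c)\le\limsup_id(c_k,c_i)$, which tends to $0$. ∎

## 5. Three complements

**Proposition 7.** If the null-set condition in (A1) is dropped, then $E^A$ has no minimizer between a circle and a sufficiently distant translate of it.

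*Proof.* Shrinking the circle, moving the point and expanding it again bounds the infimum independently of the translation.

Suppose a minimizer had distinct first and last collapse times. Replace the part between them by a faster straight motion of a point, and slow down the two outer parts. These parts have positive energy by (4), so the total energy strictly decreases.

Thus a minimizer collapses at most once, and is admissible. Lemmas 5 and 6(1) then bound the size of the translation. ∎

The next statement keeps the exponent in (c). It frees the length, drops the continuity of $C_t$, and retains the constraint.

**Proposition 8.** Fix $K,\ell_0>0$. Consider homotopies from $c_0$ to $c_1$ satisfying (A1), (A2) and $\ell\ge\ell_0$, such that the unit tangent of each curve has variation at most $K$, and
$$\Big|\iint\big(|C_\theta|\psi_t-\langle T,C_t\rangle\psi_\theta\big)\,d\theta\,dt\Big|^2\le K\int\max_\theta|\psi|^2dt\qquad(\psi\in C_c^\infty(\mathbb T\times\mathbb R)).\tag{19}$$
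If this class is nonempty, $E^N$ attains its minimum on it. The same holds on each nonempty subclass with prescribed $\ell$.

For smooth homotopies, (19) is exactly the bound in (c).

*Proof.* By duality, (19) says that $\partial_t|C_\theta|-\partial_\theta\langle T,C_t\rangle=-k_t\,dt$ for measures $k_t$ with $\int\|k_t\|^2dt\le K$. Run the proof of Lemma 5 with $k_t$ in place of $k\,d\theta$. The reparametrization pushes $k_t$ forward, so it preserves (19).

We get a minimizing sequence with constant speed, $|\ell_h'|\le\|k_{h,t}\|$ and $|\langle\partial_tC_h,T_h\rangle|\le2\|k_{h,t}\|$. As in Step 1, a subsequence converges uniformly and weakly in $H^1$.

By compactness of $BV$ in $L^1$, $\partial_\theta C_h(\cdot,t)$ converges strongly for each $t$. Hence lengths converge, tangents converge in measure, and the tangential and normal velocities converge weakly. All constraints pass to the limit, and $E^N$ is lower semicontinuous. ∎

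Finally, we prove the conjecture in [YM, §4.3].

**Proposition 9.** Let $C_h,C$ be Lipschitz homotopies with $C_h\rightharpoonup C$ in $H^1$ and $\ell_h\to\ell$ uniformly. Then $E^N(C)\le\liminf E^N(C_h)$.

*Proof.* Any weak limit of $|\partial_\theta C_h|$ dominates $|C_\theta|$ and has the same integral, so it equals $|C_\theta|$. By weak continuity of minors, $\partial_\theta C_h\wedge\partial_tC_h\to C_\theta\wedge C_t$ in distributions. Now
$$E^N(C)=\sup_\psi\iint\big(2\langle\psi,C_\theta\wedge C_t\rangle-|\psi|^2|C_\theta|\big)\,d\theta\,dt,$$
where $\psi$ ranges over smooth compactly supported bivector fields. Each term of the supremum converges along the sequence. ∎
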